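# Small-worldness lowers the fundamental limit of network inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations indicate that thresholding the cross-correlation (CC) of neural activity recovers more links in small worlds than in random networks. However, it is unclear how large this advantage is, and whether it belongs to the network or only to the method. Here, we answer both questions rigorously for stochastic binary neurons with degree-normalised coupling $\epsilon<1$, in the limit of large size $N$ and large mean degree $k$. On Watts-Strogatz networks with rewiring probability $p$, the best true positive rate that any method can reach from a recording of length $T$ has three plateaus. It is $0$ for $T\ll k\ln N$, it is $1-p$ from there up to $T_0=2k^2\ln(N/k)/\epsilon^2$, and it is $1$ beyond $T_0$. Hence, a small world reveals a finite fraction of its links from a recording of order $k$ times shorter than any method needs on an Erdős-Rényi network. We also derive the success rate of CC thresholding on general networks with comparable degrees. It shows that clustering guarantees an advantage for $\epsilon<1/2$, that links between hubs are recovered late, and that strong coupling and long recordings can reverse the small-world advantage.

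## Introduction

The connections of a neural system are commonly estimated by linking the pairs of units whose activities are most correlated. García, Martí, Cabeza and Rubido [1] asked which topologies make this procedure succeed. From simulations of Izhikevich maps on networks of up to 277 nodes, they concluded that small-worldness [2] raises the success rate and that degree heterogeneity lowers it. Later simulations of linear processes also found that hubs with little clustering are hard to infer [3]. Expansions over walks explain how motifs change the dependence between two given nodes [4–6], but they do not give the success rate for a finite recording.

Theory has mostly addressed bounded-degree or random networks. For Ising models, CC thresholding is known to work at weak coupling and to fail at strong coupling [7], and bounded-degree networks can be learnt from Glauber trajectories [8]. Du, Ha and Solé-Pi [9] proved that of order $k^2\ln N$ effective voter-model updates per node are necessary and sufficient to recover a directed random network exactly. Malizia, Battiston and Kirkley [10] recently obtained a window of sample sizes for correlation-based reconstruction, using a description-length criterion and tree approximations. Its lower end has the same form as our $T_0$. Small worlds have been analysed when the network itself, or independent noisy weights on its pairs, are observed [11,12]. In that setting, Ding, Wu, Xu and Yang [12] showed that the signal needed to find a hidden ring falls as $1/k$, for $k=o(\ln N/\ln\ln N)$. Thresholds for general hidden graphs with independent weights are given in Ref. [13]. It is also known that dynamics can reveal communities sooner than individual links [14,15]. To our knowledge, no earlier result determines the fraction of a small world's links that can be inferred from its dynamics.

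In this work, we determine this fraction, both for the best possible method and for CC thresholding. We keep the degree-normalised coupling and the density-matched true positive rate ($TPR$) of Ref. [1], but we replace the Izhikevich maps by stochastic binary neurons, for which proofs are possible. The data are a single trajectory with an arbitrary initial state, so neither stationarity nor independent samples are assumed. We find that the small-world advantage is independent of the method, and that it grows without bound with the degree.

## Results

We consider $N$ neurons with states $s_i=\pm1$ on an undirected network with adjacency matrix $A$, degrees $k_i$, and link set $E$ of size $M$. Each neuron is updated at the times of an independent Poisson clock of unit rate. It then becomes active ($s_i=1$) with probability
$$
\frac{1+\varphi(h_i)}{2},\qquad h_i=\sum_jP_{ij}s_j,\qquad P_{ij}=\frac{A_{ij}}{k_i}. \tag{1}
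$$
The gain $\varphi$ is any odd $C^3$ function on $[-1,1]$ with $|\varphi'|\le\varphi'(0)=\epsilon$, where $0<\epsilon<1$ is fixed. This includes Glauber neurons [16,17], $\varphi(h)=\tanh(\epsilon h)$, and the noisy voter model, $\varphi(h)=\epsilon h$.

We write $\langle\cdot\rangle$ for the time average over $[0,T]$ and define the CC matrix by $C_{ij}=\langle s_is_j\rangle$. Pearson's coefficient gives the same results (see Methods). As in Ref. [1], CC thresholding selects the $M$ pairs with the largest $C_{ij}$, and the $TPR$ is the fraction of them that are links.

All limits are for $N\to\infty$, and "w.h.p." means with probability tending to one. We call a sequence of networks *admissible* if its mean degree satisfies $k\to\infty$ and $k\le N^{1-\gamma}$, and all degrees lie in $[k/\Lambda,\Lambda k]$, for fixed $\gamma>0$ and $\Lambda\ge1$. With the density $\rho=k/(N-1)$, the relevant time scale is
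$$
T_0=\frac{2k^2\ln(1/\rho)}{\epsilon^2}. \tag{2}
$$

For Watts-Strogatz (WS) networks we use the version with independent links [11,18]. The neurons are placed on a circle in a hidden, uniformly random order. The *ring* $H$ consists of the $m=Nk/2$ pairs at circular distance $d_{ij}\le k/2$, with $k$ even. With $q=1-p$, a pair is linked with probability $q+p\rho$ if it belongs to $H$, and with probability $p\rho$ otherwise. Thus, $p=1$ is the Erdős-Rényi (ER) network. We fix $p\in[0,1]$ and take $\ln N\ll k\le N^{1-\gamma}$. The clustering coefficient then tends to $3q^3/4$.

A *method* is any rule, possibly randomised, that knows $N,k,p,\varphi$, sees the whole trajectory, and returns a set $\hat E$ of $m$ pairs. Let $TPR^*$ be the supremum of $\mathbb E|\hat E\cap E|/m$ over all methods. Our main result is the following.

**Theorem 1.** *On WS networks, for every fixed $\delta\in(0,1)$,*
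$$
TPR^*\longrightarrow
\begin{cases}
0 & \text{if } T\ll k\ln N,\\
1-p & \text{if } k\ln N\ll T\le(1-\delta)T_0,\\
1 & \text{if } T\ge(1+\delta)T_0 .
\end{cases} \tag{3}
$$
*All three values are attained by methods that use only the CC matrix.*

Consequently, no method recovers a finite fraction of an ER network before $T_0$. In contrast, a small world with $p=0.1$ yields 90% of its links once $T\gg k\ln N$. More precisely, the proof shows that $T=bk\ln N$ gives $TPR\ge1-p-O(b^{-1/2})-o(1)$. The saving in recording time is therefore of order $k$, for every coupling $\epsilon<1$. The reason is that the ring is specified by an ordering, with entropy of order $N\ln N$, whereas $m$ unrelated links have entropy of order $Nk\ln N$.

In order to see how much of this advantage CC thresholding captures, we give each pair $i\ne j$ the *weight*
$$
w_{ij}=\frac{k}{\epsilon}S_{ij},\qquad S=\sum_{n\ge0}\Big(\frac\epsilon2\Big)^n\sum_{b=0}^n\binom nb P^b(P^{\mathsf T})^{n-b}. \tag{4}
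$$
This is a walk expansion of the kind used in Refs. [4–6], scaled so that a link of a regular tree-like network has weight $1+o(1)$. For $y>0$, let $F_N(y)$ [$\Phi_N(y)$] be the number of links [non-links] with weight above $y$, divided by $M$. We assume that these converge to right-continuous functions $F$ and $\Phi$ at the continuity points of the latter. This always holds along a subsequence.

**Theorem 2.** *Consider CC thresholding on admissible networks, with $T\ge k\ln N$ and $T/T_0\to\tau\in[0,\infty]$. If $\tau=0$, then $TPR\to0$ in probability. If $\tau>0$, $\Phi$ is continuous, and either $\tau=\infty$ or $F$ is continuous at $\tau^{-1/2}$, then, in probability,*
$$
TPR\longrightarrow\sup_{y>\tau^{-1/2}}\min\{F(y),\,1-\Phi(y)\}. \tag{5}
$$
*Without the continuity assumptions, the right-hand side is still an asymptotic lower bound.*

Equation (5) separates two sources of error. Links with weight below $\tau^{-1/2}$ are buried under chance correlations, and strongly correlated non-links displace true links. The weights depend on the gain only through $\epsilon$.

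For WS networks the weights are explicit. Let $u_n$ be the density of a sum of $n$ independent variables uniform on $[-\frac12,\frac12]$, and set
$$
g(x)=\frac1\epsilon\sum_{n\ge2}(\epsilon q)^nu_n(x),\qquad \ell(y)=\text{length of }\{x\in\mathbb R:g(x)>y\}. \tag{6}
$$

**Corollary 3.** *On WS networks, Eq. (5) holds for every $\tau>0$, $\tau\neq1$, with $F(y)=1$ for $y<1$ and*
$$
F(y)=q\min\{1,\ell(y-1)\}\ \ (y>1),\qquad \Phi(y)=\ell(y)-q\min\{1,\ell(y)\}. \tag{7}
$$
*In particular:*

*(a) On ER networks, $TPR\to0$ for $\tau<1$ and $TPR\to1$ for $\tau>1$. For $p<1$, the limit is positive as soon as $\tau>[1+g(0)]^{-2}$.*

*(b) If $g(0)\le1$, which holds whenever $\epsilon\le1/2$, then $TPR\to q\min\{1,\ell(\tau^{-1/2}-1)\}$ for $\tau<1$, and $TPR\to1$ for $\tau>1$. The limit is a non-decreasing function of the clustering coefficient.*

*(c) If $g(0)>1$ and $0<p<1$, then the limit is smaller than $1$ for every $\tau>1$, including $\tau=\infty$.*

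Part (b) proves the trend reported in Ref. [1] for our neurons, and gives its exact form. Part (c) shows that the trend can reverse. For example, $\epsilon=0.9$ and $p=0.1$ give $g(0)\ge(0.81^2+\frac34\,0.81^3)/0.9>1$. Thresholding then recovers almost all of an ER network after $T_0$, but misses a finite fraction of the small world however long the recording is. By Theorem 1, this loss is due to the method. We also note that thresholding is optimal on ER networks, whereas on small worlds it gains only a constant factor out of the available factor $k$.

The benefit of clustering does not require a ring. Let $\mathcal C$ be the limiting clustering coefficient, namely, the fraction of two-link paths that close into triangles.

**Corollary 4.** *Take any admissible networks whose degrees are all $k(1+o(1))$, and let $\epsilon<1/2$. Then $TPR\to1$ for $\tau>1$. For $0<\tau<1$ and $c=(\tau^{-1/2}-1)/\epsilon<\mathcal C$, w.h.p.,*
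$$
TPR\ge\frac{\mathcal C-c}{1-c}-o(1). \tag{8}
$$

Hence, among nearly regular networks with $\epsilon<1/2$, the ER network is the worst case at every $\tau\ne1$, and any positive clustering beats it just before $T_0$. Finally, we isolate the effect of the degrees.

**Corollary 5.** *Take admissible networks in which any two nodes have $o(k)$ common neighbours. For $0<\tau<\infty$, the $TPR$ tends to the limiting fraction of links with*
$$
\frac k2\Big(\frac1{k_i}+\frac1{k_j}\Big)>\tau^{-1/2}, \tag{9}
$$
*provided that this fraction is continuous at the given $\tau$.*

A link is thus recovered after a time proportional to the squared harmonic mean of the degrees at its ends. The left-hand side of Eq. (9) averages to exactly $1$ over the links, because $\sum_{\{i,j\}\in E}(1/k_i+1/k_j)=N$. Heterogeneity therefore spreads the weights without changing their mean. Any non-trivial spread lowers the $TPR$ just after $T_0$, through the links between hubs, and raises it just before $T_0$.

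## Discussion

We have shown that small-worldness reduces the amount of data that network inference requires, regardless of the method. The optimal success rate in Eq. (3) never decreases as $p$ is lowered, and the gap between small worlds and random networks spans a factor of order $k$ in recording time. Equation (5) complements this limit with the performance of the standard procedure.

Our results also identify which ingredient of small-worldness matters. Short paths are not needed, since the unrewired ring is the best case in Eq. (3). Triangles are not needed either. A union of complete bipartite graphs of degree $k$ has no triangles, but Eq. (4) gives its links the weight $1/(1-\epsilon^2)$ and its non-links at most $\epsilon/(1-\epsilon^2)$. It is therefore recovered for all $\tau>(1-\epsilon^2)^2$. What helps thresholding is that short cycles reinforce the correlation along links.

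The theorems are asymptotic and concern symmetric binary neurons in the asynchronous regime. They do not cover Izhikevich maps. Since the success rates in Ref. [1] depend only weakly on the recording length, further mechanisms may operate there. We have found the constant of the second step in Eq. (3), but only the order of the first. Moreover, our method for the middle plateau searches over all orderings. We do not know whether an efficient method can match it, and computational barriers are known in related problems [19].

## Methods

### Neural model and martingales

The initial state is arbitrary, but independent of the network, and isolated neurons have $h_i=0$. Neuron $i$ flips at rate $c_i=[1-s_i\varphi(h_i)]/2\in[(1-\epsilon)/2,1]$, so the generator satisfies $\mathcal Ls_i=-s_i+\varphi(h_i)$. We have $|\varphi(h)|\le\epsilon|h|$, and $r_i=\varphi(h_i)-\epsilon h_i$ obeys $|r_i|\le K|h_i|^3$. Here and below, $K$ denotes constants that do not depend on $N$ or $T$. We write $\|f\|_r=\langle|f|^r\rangle^{1/r}$.

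For an admissible network, let $\kappa=\lfloor k/\Lambda\rfloor$. We call a vector $v$ *flat* if $0\le v_l\le1/\kappa$ and $\sum_lv_l\le1$. For $n\ge1$, the entries of $P^n$ are at most $1/k_{\min}$, so its rows are flat. Its column sums are at most $\Lambda^2$, because $k_i(P^n)_{il}=k_l(P^n)_{li}$. It follows from Eq. (4) that
$$
0\le w_{ij}\le K,\qquad\sum_{j\ne i}w_{ij}\le Kk. \tag{10}
$$

We use standard facts on jump processes [20]. For a function $f$ of the state, $Y(t)=f(s(t))-f(s(0))-\int_0^t\mathcal Lf$ is a martingale, and we write $Y=Y(T)$. If $\Delta_i$ is the change in $f$ when neuron $i$ flips, then
$$
\exp\Big[\lambda Y-\int_0^T\sum_ic_i\,(e^{\lambda\Delta_i}-1-\lambda\Delta_i)\,dt\Big] \tag{11}
$$
has mean one. Let $V=\int_0^T\sum_ic_i\Delta_i^2\,dt$. If $\lambda>0$ and $\lambda|\Delta_i|\le1$ always, Markov's inequality gives the Freedman-type bound [21]
$$
\mathbb P(\pm Y\ge\lambda V+x/\lambda)\le e^{-x}. \tag{12}
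$$

### Fluctuations of the inputs

Let $\mu_r=\max_{v\text{ flat}}\|v\cdot s\|_r$ and $\omega=1/k+\sqrt{\ln N/T}$.

**Lemma 6.** *For all $T$, $\mathbb E\int_0^Th_i^2\,dt\le K(T/k+1)$. For $T\ge k\ln N$, the event $\Omega=\{\mu_2^2\le K/k,\ \mu_4^2\le K\omega\}$ has probability at least $1-2N^{-\kappa}$.*

*Proof.* Flat vectors are convex combinations of the vectors $\mathbf 1_B/\kappa$ with $|B|\le\kappa$. Hence, $\mu_r$ is attained by some $X=\kappa^{-1}\sum_{l\in B}s_l$, and there are at most $N^{2\kappa}$ of these. For $r\in\{2,4\}$, expanding $(X\pm2/\kappa)^r$ gives
$$
\mathcal LX^r\le-rX^r+r\epsilon|X|^{r-1}\frac1\kappa\sum_{l\in B}|h_l|+K\Big(\frac{X^{r-2}}\kappa+\kappa^{-r/2}\Big). \tag{13}
$$
For $r=2$, we integrate, take expectations and use the Cauchy-Schwarz inequality. Then $\nu=\max_B\mathbb E\langle X^2\rangle$ satisfies $2\nu\le2\epsilon\nu+K/\kappa+1/T$, which is the first claim.

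Next, let $Y$ be the martingale of $X^r$. Integrating Eq. (13) and using Hölder's inequality,
$$
r\|X\|_r^r\le r\epsilon\mu_r^r+K(\mu_r^{r-2}/\kappa+\kappa^{-r/2})+(1+Y)/T .
$$
The jumps of $Y$ are at most $K(|X|^{r-1}/\kappa+\kappa^{-r})$, so $V\le KT(\mu_r^r+\kappa^{-r/2})/\kappa$. We apply Eq. (12) with $\lambda=\eta\kappa$ and $x=3\kappa\ln N$, for a small constant $\eta$. With probability at least $1-N^{-\kappa}$, for all $B$,
$$
Y/T\le K\eta(\mu_r^r+\kappa^{-r/2})+3\ln N/(\eta T).
$$
We now choose the maximising $B$ and use $\mu_r^{r-2}/\kappa\le\eta\mu_r^r+\kappa^{-r/2}/\eta$. For $\eta$ small compared with $1-\epsilon$, this gives $\mu_r^r\le K(k^{-r/2}+\ln N/T)$. ∎

### Signal and noise in the cross-correlation

In this subsection $T\ge k\ln N$, so $\omega\to0$. For $i\neq j$, let $Y_{ij}$ be the martingale of $s_is_j$ and let $\Xi_{ij}=Y_{ij}/(2T)$, with $\Xi_{ii}=0$. A related split into drift and martingale parts is used in Ref. [9]. Since $\mathcal L(s_is_j)=-2s_is_j+\varphi(h_i)s_j+s_i\varphi(h_j)$, we have the exact identity
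$$
C=\mathcal K(C)+I+D+R+\Xi,\qquad\mathcal K(X)=\tfrac\epsilon2(PX+XP^{\mathsf T}).
$$
Here $D$ is diagonal, with $D_{ii}=-\epsilon\langle h_is_i\rangle$. The matrix $R$ has zero diagonal, and otherwise
$$
R_{ij}=\tfrac12\langle r_is_j+s_ir_j\rangle-\frac{[s_is_j]_0^T}{2T}.
$$
The map $\mathcal K$ preserves non-negativity and contracts the largest absolute entry by a factor $\epsilon$. As $S=\sum_n\mathcal K^n(I)$, we obtain
$$
C-S=\sum_{n\ge0}\mathcal K^n(D+R+\Xi). \tag{14}
$$

**Lemma 7.** *W.h.p., $C_{ij}=S_{ij}+\Xi_{ij}+O(\omega^{3/2})$ for all $i\ne j$.*

*Proof.* On $\Omega$, the matrix $D$ contributes at most $\mu_2S_{ij}\le Kk^{-3/2}$ to entry $(i,j)$ of Eq. (14). Also, $|R_{ij}|\le K\mu_4^3+1/T\le K\omega^{3/2}$.

For a fixed flat $v$, the martingale $\sum_{l\ne j}v_lY_{lj}$ has jumps at most $2$. On $\Omega$ it has $V\le4T(1/\kappa+\mu_2^2)\le KT/k$. We use Eq. (12) with $\lambda=\frac12\sqrt{k\ln N/T}$ and $x=3\ln N$. On $\Omega$, apart from an event of probability $2N^{-3}$,
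$$
\Big|\sum_lv_l\Xi_{lj}\Big|\le K\sqrt{\frac{\ln N}{kT}}\le K\omega^{3/2}. \tag{15}
$$
Taking $v$ to be the rows of $P$ bounds all entries of $\mathcal K(\Xi)$. The contraction property then bounds the remaining terms. ∎

Likewise, Eq. (12) for $f=s_i$ gives $\langle s_i\rangle=\epsilon\sum_lP_{il}\langle s_l\rangle+O(\omega)$ for all $i$ w.h.p., so $\max_i|\langle s_i\rangle|=O(\omega)$. Pearson's coefficient thus differs from $C_{ij}$ by $O(\omega^2)$, which is negligible in all that follows.

Let $\theta=\sqrt{2\ln(1/\rho)/T}$, so that $k\theta/\epsilon=\sqrt{T_0/T}$ and $\omega\asymp1/k+\theta$.

**Lemma 8.** *(i) If $0<y\to0$, then $\mathbb P(\Omega,\ \pm\Xi_e\ge y)\le\exp[-(1-o(1))Ty^2/2]$ uniformly over the pairs $e$. (ii) For fixed $z_1\in(0,1)$, w.h.p. more than $M$ pairs have $\Xi_e\ge z_1\theta$.*

*Proof.* The martingale $Y_{ij}$ jumps by $\pm2$ when $i$ or $j$ flips. On $\Omega$ we have $\langle c_i+c_j\rangle=1+O(\mu_2)$. For $\lambda\to0$, the logarithm of Eq. (11) is therefore $\lambda Y_e-2\lambda^2T(1+o(1))$. Choosing $\lambda=\pm y/2$ proves (i).

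For (ii), let $L_e(z)$ be Eq. (11) with $\lambda=z\theta/2$, and let $\xi_e=\Xi_e/\theta$. On $\Omega$,
$$
\ln L_e(z)=[2z\xi_e-z^2+o(1)]\ln(1/\rho).
$$
We fix $z_1<z<z_2<1$ and define $Z_e=L_e(z)\,\mathbf 1\{\Omega,\ z_1\le\xi_e\le z_2\}$. For large $N$, $Z_e\le\beta:=\rho^{-z_2^2}$.

On $\Omega\cap\{\xi_e>z_2\}$ we have $L_e(z)\le L_e(z_2)\rho^{(z_2-z)^2-o(1)}$. On $\Omega\cap\{\xi_e<z_1\}$ the same holds with $z_1$ in place of $z_2$. Both events thus contribute $o(1)$ to $\mathbb EL_e(z)=1$. Furthermore, $L_e(z)^2\le L_e(2z)e^{KT\theta^2}$, so $\mathbb EL_e(z)^2\le N^K$. By the Cauchy-Schwarz inequality and Lemma 6, the complement of $\Omega$ also contributes $o(1)$. Hence, $\mathbb EZ_e\to1$ uniformly.

If the pairs $e$ and $e'$ share no neuron, then no flip changes both martingales. The product $L_e(z)L_{e'}(z)$ is then again of the form (11), so $\mathbb EZ_eZ_{e'}\le1$. Each pair meets at most $2N$ pairs, and for those $\mathbb EZ_eZ_{e'}\le\beta$. With $n=\binom N2=M/\rho$, the variance of $\sum_eZ_e$ is at most $o(n^2)+2Nn\beta=o(n^2)$. Thus, $\sum_eZ_e\ge n/2$ w.h.p., and the number of non-zero terms is at least $M/(2\rho\beta)\gg M$. ∎

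### Success rate of thresholding

*Proof of Theorem 2.* If $\tau=0$, then $S_{ij}$ and $\omega^{3/2}$ are $o(\theta)$. By Lemmas 7 and 8, w.h.p. more than $M$ pairs have $C_e>\theta/2$, and only $o(M)$ links do. So $TPR\to0$.

Now let $\tau>0$ and $y_0=\tau^{-1/2}$. By Lemma 7, uniformly over the pairs,
$$
\frac k\epsilon C_e=w_e+\frac k\epsilon\Xi_e+o(1).
$$
By Lemma 8(i), on $\Omega$ the noise $k\Xi_e/\epsilon$ exceeds a fixed $y>0$ with probability at most $\rho^{(1-o(1))y^2T/T_0}$, and similarly for its negative. Markov's inequality then gives two statements that hold w.h.p.

1. For fixed $\eta>0$, only $O(M)$ pairs have $w_e>\eta$, by Eq. (10). On all but $o(M)$ of them the noise is $o(1)$. For $\eta<1/\Lambda$ these pairs include every link.
2. If $y-2\eta>y_0$, then only $o(M)$ of the at most $M/\rho$ pairs with $w_e\le\eta$ have $kC_e/\epsilon>y$.

Let $\hat F$ and $\hat\Phi$ be defined as $F_N$ and $\Phi_N$, with $kC_e/\epsilon$ in place of $w_e$. At continuity points, these statements give $\hat F(y)\to F(y)$ for $y>0$, and $\hat\Phi(y)\to\Phi(y)$ for $y>y_0$.

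The selected set and the set $\{e:kC_e/\epsilon>y\}$ are nested. Therefore, for every $y$,
$$
\min\{\hat F(y),1-\hat\Phi(y)\}\le TPR\le\max\{\hat F(y),1-\hat\Phi(y)\}. \tag{16}
$$
The left inequality and right-continuity prove the lower bound.

For the upper bound, let $y_*=\inf\{y>y_0:F(y)\le1-\Phi(y)\}$. If $y_*>y_0$, then letting $y\uparrow y_*$ shows that the supremum in Eq. (5) is at least $1-\Phi(y_*)$. Letting $y\downarrow y_*$ in Eq. (16) shows that $TPR\le1-\Phi(y_*)+o(1)$.

If $y_*=y_0$, the supremum is $F(y_0+)$, which equals $1$ when $y_0=0$. When $y_0>0$, Lemma 8(ii) and $w_e\ge0$ show that more than $M$ pairs exceed any $y<y_0$. Then $TPR\le\hat F(y)$, and we let $y\uparrow y_0$. ∎

### Weights in the network ensembles

*Proof of Corollary 3.* We identify $H$ with its adjacency matrix. Given $H$, Bernstein's inequality and $k\gg\ln N$ show that w.h.p., for all $i,j$,
$$
k_i=k+o(k),\qquad(AH)_{ij}=q(H^2)_{ij}+o(k),\qquad(A^2)_{ij}=q^2(H^2)_{ij}+o(k)\ \ (i\ne j). \tag{17}
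$$
Indeed, each left-hand side is a sum of independent Bernoulli variables, whose mean is the stated main term up to $O(\rho k)$. In particular, the network is admissible and $M=m(1+o(1))$.

With $U=H/k$, Eq. (17) says that $PU=qU^2+o(1/k)$ entrywise, and that $P^2=q^2U^2+o(1/k)$ off the diagonal. The diagonal of $P^2$ is $O(1/k)$, so it contributes $O(1/k^2)$ after multiplication by $P$. By induction, $P^n=q^nU^n+o(1/k)$ off the diagonal for each $n\ge2$.

Riemann sums give $k(U^n)_{ij}=u_n(d_{ij}/k)+o(1)$, and $P^{\mathsf T}=(1+o(1))P$ entrywise. The $n$-th term of $S$ is at most $\epsilon^n/\kappa$, which controls the tail of the series. Hence, uniformly,
$$
w_{ij}=A_{ij}+g(d_{ij}/k)+o(1). \tag{18}
$$

For $q>0$, the function $g$ is even, Lipschitz, and strictly decreasing to zero on $[0,\infty)$, so $\ell$ is continuous for $y>0$. For $q=0$, both vanish. For fixed $x$, there are $(2x+o(1))m$ pairs with $d_{ij}\le xk$. W.h.p., $(q\min\{1,2x\}+o(1))m$ of them are links. This count and Eq. (18) give Eq. (7).

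Part (a) follows because $\Phi(y)=0$ for $y\ge g(0)$, while $F(y)>0$ for $y<1+g(0)$. For $q=0$, $F$ drops from $1$ to $0$ at $y=1$.

For (b), $u_n\le1$ gives $g(0)\le\epsilon/(1-\epsilon)$. If $g(0)\le1$, then $\Phi(y)=0$ for $y\ge1$ and $\Phi(y)\to0$ as $y\uparrow1$, which gives the two limits. Monotonicity holds because $g$ increases with $q$.

For (c), the supremum in Eq. (5) is at most $\max\{q,1-\Phi(1)\}$, and $\Phi(1)\ge p\,\ell(1)>0$. ∎

*Proof of Corollary 4.* Let $t_{ij}$ be the number of common neighbours of $i$ and $j$. For links, the terms $n=1,2$ of Eq. (4) give $w_{ij}\ge1+\epsilon t_{ij}/k-o(1)$. For non-links, only $n\ge2$ contributes, so $w_{ij}\le\epsilon/(1-\epsilon)+o(1)$, and this bound is below $1$.

Over the links, $t_{ij}/k\le1+o(1)$ has mean $\mathcal C+o(1)$. It therefore exceeds $c$ on a fraction at least $(\mathcal C-c)/(1-c)-o(1)$ of them. The lower bound in Theorem 2, applied along subsequences, gives both claims. ∎

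*Proof of Corollary 5.* The off-diagonal entries of $P^2$ are $o(1/k)$. For $n\ge3$, $(P^n)_{ij}\le\max_{l\ne j}(P^2)_{lj}+\kappa^{-2}=o(1/k)$. Moreover, $P^b(P^{\mathsf T})^{n-b}\le\Lambda^2P^n$ entrywise. So only $n=1$ survives in Eq. (4), which gives $w_{ij}=\frac k2(1/k_i+1/k_j)A_{ij}+o(1)$ and $\Phi=0$. ∎

### Methods that attain the optimal rate

*The middle plateau.* Let $p<1$ and $T\ge k\ln N$. Among the rings $H'$ generated by all $N!$ orderings, we return the ring $\hat H$ that maximises $\sum_{e\in H'}C_e$. This is the maximum-weight estimator of Ref. [12], applied here to dependent weights. We first show that w.h.p.
$$
\max_{H'}\Big|\sum_{e\in H'}(C_e-S_e)\Big|\le KN\omega\sqrt k. \tag{19}
$$

By Eq. (14), twice this sum equals $\sum_{ij}W_{ij}(D+R+\Xi)_{ij}$, where
$$
W=\sum_{n\ge0}\Big(\frac\epsilon2\Big)^n\sum_{b=0}^n\binom nb(P^{\mathsf T})^bH'P^{n-b}.
$$
The matrix $W$ is symmetric and non-negative. By the bound on the column sums of $P^n$, its entries are at most $K$ and its row sums are at most $Kk$. Its rows are thus $Kk$ times flat vectors. On $\Omega$, the sums $Q_i=\sum_{j\ne i}W_{ij}s_j$ satisfy $\|Q_i\|_2\le Kk\mu_2\le K\sqrt k$.

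The term $D$ contributes at most $KN\mu_2$. The term $R$ contributes at most
$$
\sum_i\|r_i\|_2\|Q_i\|_2+KNk/T\le KN\mu_4^2\sqrt k+KNk/T.
$$
Both are at most $KN\omega\sqrt k$.

The martingale $\sum_{i\ne j}W_{ij}Y_{ij}$ jumps by $-4s_iQ_i=O(k)$ when $i$ flips, so $V\le KTNk$ on $\Omega$. We apply Eq. (12) with $x=2N\ln N$ and with $\lambda$ a small constant times $\sqrt{\ln N/(kT)}$. This is allowed because $T\ge k\ln N$. After a union bound over the orderings, $\Xi$ contributes at most $KN\sqrt{k\ln N/T}$. This proves Eq. (19).

Since $m\gg N\ln N$, Hoeffding's inequality and the same union bound give $|H'\cap E|=q|H'\cap H|+o(m)$ for all $H'$, w.h.p. Together with Eqs. (18) and (19), this yields, uniformly in $H'$,
$$
\frac k\epsilon\sum_{e\in H'}C_e=q|H'\cap H|+\sum_{e\in H'}g(d_e/k)+O\big(m\sqrt{k\ln N/T}\big)+o(m).
$$
The sum of $g$ is largest for $H'=H$, which consists of the $m$ closest pairs. Comparing $\hat H$ with $H$, we find
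$$
|\hat H\cap E|/m\ge q-K\sqrt{k\ln N/T}-o(1).
$$
For $T\gg k\ln N$ the right-hand side tends to $q$, and $|\hat H\cap H|=m-o(m)$.

*The upper plateau.* We may discard data so that $T=(1+\delta)T_0$. For $p=1$, Corollary 3(a) applies with the $m$ largest correlations in place of the $M$ largest, which changes $o(m)$ pairs. For $p<1$ we subtract the indirect correlations, in the spirit of network deconvolution [22].

We fix $y\in((1+\delta)^{-1/2},1)$ and call $\{i,j\}$, $i<j$, a candidate if $kC_{ij}/\epsilon>y$. With $\hat H(i)$ the neighbours of $i$ in $\hat H$, we keep a candidate if
$$
\frac k\epsilon\big(C_{ij}-\epsilon q\,b_{ij}\big)>\frac12,\qquad b_{ij}=\frac1k\sum_{l\in\hat H(i)\setminus\{j\}}C_{lj}. \tag{20}
$$

We use statements 1 and 2 above, with a small fixed $\eta$. Up to $o(m)$ exceptions, the candidates contain all links, have $w_{ij}>\eta$, and satisfy $kC_{ij}/\epsilon=w_{ij}+o(1)$. The sets $\hat H(i)$ and $H(i)$ differ in $o(k)$ elements for all but $o(N)$ nodes. By Eq. (10), the exceptional nodes belong to only $o(m)$ pairs with $w_{ij}>\eta$.

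By Lemmas 7 and 8(i), all off-diagonal entries of $C$ are $O(1/k)$ w.h.p. For the other nodes we can therefore replace $\hat H(i)$ by $H(i)$ in $b_{ij}$, with error $o(1/k)$. The averaged noise is then $o(1/k)$, by Eq. (15). With $x=d_{ij}/k$, Eqs. (17) and (18) give
$$
\frac k\epsilon b_{ij}=q\,u_2(x)+(u_1*g)(x)+o(1)=\frac{g(x)}{\epsilon q}+o(1),
$$
where the last step is Eq. (6). The statistic in Eq. (20) is thus $A_{ij}+o(1)$ on all but $o(m)$ candidates. The retained set differs from $E$ in $o(m)$ pairs, and padding or trimming it to size $m$ gives $TPR\to1$.

### Limits for arbitrary methods

Consider two dynamics with the same initial state and flip rates $c_i^1$ and $c_i^0$. The logarithm of their likelihood ratio is [20]
$$
\ln L=\sum_i\Big[\sum_{\text{flips of }i}\ln\frac{c_i^1}{c_i^0}-\int_0^T(c_i^1-c_i^0)\,dt\Big].
$$
Under the first dynamics, it is a centred martingale plus
$$
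J=\sum_i\int_0^T\Big[c_i^1\ln\frac{c_i^1}{c_i^0}-c_i^1+c_i^0\Big]dt. \tag{21}
$$

*Shortcuts cannot be found before $T_0$.* A method can ignore data, so it suffices to take $T=(1-\delta)T_0$. We fix a pair $e=\{i,j\}\notin H$ and condition on $H$ and on all other pairs. Let $\mathbb P_1$ [$\mathbb P_0$] be the law of the trajectory with [without] the link $e$.

W.h.p. the degrees are $k(1+o(1))$. Only the rates of $i$ and $j$ differ, and $h_i^1-h_i^0=(s_j-h_i^1)/k_i^0$. Hence,
$$
|c_i^1-c_i^0|\le(1+o(1))\frac{\epsilon(1+|h_i^1|)}{2k}.
$$
The integrand of Eq. (21) is
$$
\frac{(c_i^1-c_i^0)^2}{2c_i^1}+O(k^{-3})\le\frac{\epsilon^2}{4k^2}\big[1+K|h_i^1|+o(1)\big].
$$
We add the contributions of $i$ and $j$ and use Lemma 6. W.h.p.,
$$
J\le(1+o(1))\frac{\epsilon^2T}{2k^2}=(1-\delta+o(1))\ln(1/\rho).
$$
The martingale part has variance $O(T/k^2)=O(\ln(1/\rho))$. With $\beta=\rho^{-(1-\delta/2)}$, Chebyshev's inequality gives $\mathbb P_1(L>\beta)\to0$. For any method, therefore,
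$$
\mathbb P_1(e\in\hat E)\le\beta\,\mathbb P_0(e\in\hat E)+o(1),
$$
where the error is $o(1)$ on average over the conditioning, uniformly in $e$.

The link $e$ has prior probability $p\rho$. We multiply by it, average, sum over $e$, and use $|\hat E|=m$ and $\rho\binom N2=m$. This gives
$$
\mathbb E|\hat E\cap(E\setminus H)|\le\frac{p\rho\beta}{1-p\rho}\,m+o(m)=o(m).
$$
Since $\mathbb E|E\cap H|=(q+p\rho)m$, we conclude that $TPR^*\le q+o(1)$.

*Nothing can be found for $T\ll k\ln N$.* We first bound the success of a blind guess. We claim that, for each small $\eta>0$, there is $\zeta>0$ such that every fixed set $\hat E$ of $m$ pairs satisfies
$$
\mathbb P(|\hat E\cap E|\ge8\eta m)\le e^{-\zeta N\ln N}. \tag{22}
$$
Given $H$, the probability that $\hat E$ contains $\eta m$ links outside $H$ is at most $2^m\rho^{\eta m}$, which is small enough. It remains to bound the probability that $|\hat E\cap H|\ge7\eta m$.

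At most $\eta N$ nodes have degree above $k/\eta$ in $\hat E$. We delete their pairs from $\hat E$, which removes at most $2\eta m$ pairs of $H$. We then fill the positions of the circle in order, each with a uniformly random unused neuron. We call a position $t\in(k/2,(1-\eta)N]$ *lucky* if its neuron is joined in $\hat E$ to at least $\eta k$ of its $k/2$ predecessors.

These predecessors have total degree at most $k^2/(2\eta)$, so at most $k/(2\eta^2)$ neurons would make $t$ lucky. Given the past, the probability of this is at most $k/(2\eta^3N)$.

We assign each pair of $H$ to its later end in the cyclic order. Positions outside the stated range carry at most $(\eta+o(1))m$ pairs of $\hat E\cap H$. Unlucky positions carry at most $2\eta m$ in total, and each lucky one carries at most $k/2$. An overlap of $7\eta m$ thus requires at least $\eta N$ lucky positions. This has probability at most $2^N[k/(2\eta^3N)]^{\eta N}$, and Eq. (22) follows because $k\le N^{1-\gamma}$.

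Finally, we condition the network on having all degrees in $[k/2,2k]$, which holds w.h.p. We compare the joint law of network and trajectory with the law in which the neurons are uncoupled, $c_i^0=1/2$. Under the latter, $\hat E$ is independent of the network, so Eq. (22) applies up to a factor $2$. The integrand of Eq. (21) is at most $2(c_i^1-\frac12)^2\le h_i^2/2$. By Lemma 6, the Kullback-Leibler divergence between the two laws is $\mathbb EJ\le KN(T/k+1)=o(N\ln N)$. The data-processing inequality, in Fano's form, gives
$$
\mathbb P(|\hat E\cap E|\ge8\eta m)\le\frac{\mathbb EJ+\ln2}{\zeta N\ln N-\ln2}\longrightarrow0
$$
uniformly over methods. As $\eta$ is arbitrary, $TPR^*\to0$. This completes the proof of Theorem 1. ∎
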